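\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\field}{\mathbf{k}}
\newcommand{\Hc}{H_{\mathrm{c}}}
\newcommand{\rsect}{\mathsf{R}\varGamma_{\mathrm{c}}}
\newcommand{\enhK}{\mathcal{K}}
\newcommand{\enh}{\mathsf{E}}
\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\ctens}{\mathbin{\mathop\otimes\limits^+}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\isofrom}{\xleftarrow{\ \sim\ }}
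\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\let\setminus\smallsetminus

\begin{document}

\title[A short computation of some Stokes multipliers]
{A short computation of some Stokes multipliers on the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a perverse sheaf on the complex affine line. A theorem of
D'Agnolo, Hien, Morando and Sabbah, which is the topological form of a result
of Malgrange, expresses the Stokes multipliers of the enhanced Fourier-Sato
transform of $F$ through the quiver of $F$. We give a short proof of this
theorem. It applies directly to every $F$, and consists in cutting a compactly
supported cocycle on a half-plane into two pieces. Besides the formalism
needed to state the result, it uses only the exact sequence of a closed subset
and Poincar\'e duality on contractible open subsets of the plane.
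\end{abstract}

\keywords{Perverse sheaf, quiver, enhanced ind-sheaf, Fourier transform,
Stokes matrix}
\subjclass{34M40, 44A10, 32C38}

\maketitle

\section*{Introduction}

Let $F$ be the perverse sheaf of solutions of a regular holonomic algebraic
$\mathcal D$-module on the affine line, with singular set
$\Sigma=\{c_1,\dots,c_n\}$. The Fourier-Laplace transform of this module is in
general irregular at infinity, with exponential factors $e^{c_iw}$. Its Stokes
structure amounts to two block triangular matrices $S_\beta$ and $S_{-\beta}$,
which compare its decompositions on two opposite half-planes. Malgrange
\cite[Chap.~XII]{Mal91} computed these matrices from the quiver of $F$, that
is, from the maps $u_i\colon\Psi\to\Phi_i$ and $v_i\colon\Phi_i\to\Psi$
between nearby and vanishing cycles. The answer is
\[
(S_\beta\,\varphi)_i=\varphi_i+u_i\sum_{j>i}v_j\varphi_j,\qquad
(S_{-\beta}\,\varphi)_i=\varphi_i-u_i\sum_{j\leq i}v_j\varphi_j,
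\]
for $\varphi=(\varphi_j)_j\in\bigoplus_j\Phi_j$. Through the Riemann-Hilbert
correspondence of \cite{DK16} (see also \cite{KS16}), this becomes a statement
on the enhanced Fourier-Sato transform of $F$. In that form it is the main
theorem of D'Agnolo, Hien, Morando and Sabbah \cite[Theorem~5.2.2]{DHMS20}.

The proof in \cite{DHMS20} has three stages. First, Beilinson's maximal
extension is built on a real blow-up, its quiver is computed in terms of local
monodromies, and $F$ is reconstructed from it. This reduces the theorem to
maximal extensions. Next, the problem is dualized, by means of a theory of
subanalytic Borel-Moore chains developed for that purpose. Finally, the
matrices are read off from relations between explicit twisted cycles.

We give here a proof which needs none of these stages. Let us describe it. An
element $\varphi$ is represented by a compactly supported cocycle $a$ on a
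half-plane containing $\Sigma$. This is a right half-plane for $S_\beta$, and
a left half-plane for $S_{-\beta}$. Cut $a$ along a vertical strip just to the
right of $c_i$, into a left piece $a'$ and a right piece $a''$. Then
$da'=-da''$ defines a class $\psi\in\Psi$, and one finds
$(S_{\pm\beta}\,\varphi)_i=\varphi_i-u_i\psi$. One of the two pieces stays away
from the boundary of the half-plane, and so extends by zero to the whole
plane. The definition of the maps $v_j$, applied to that piece, gives
$\psi=-\sum_{j>i}v_j\varphi_j$ in the first case and
$\psi=\sum_{j\leq i}v_j\varphi_j$ in the second.

Section~\ref{sec:Fourier} recalls the transform, and Section~\ref{sec:perverse}
constructs the quiver. The theorem is stated and proved in
Section~\ref{sec:Stokes}, over any field. We keep the definitions and
normalizations of \cite{DHMS20}, so that we obtain the very same matrices. In
particular, the decomposition on sectors in Proposition~\ref{pro:sectors} is
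theirs. We include proofs of all these preliminaries, and no result of
\cite{DHMS20} is assumed.

We end with some other related work. The description of vanishing cycles by a
half-line goes back to Galligo, Granger and Maisonobe \cite{GGM85}, and the
quiver for several points to Gelfand, MacPherson and Vilonen \cite{GMV96}. The
Stokes filtration of the Fourier transform is described topologically in
\cite[\S2.3.2]{KKP08}, \cite[Chap.~7]{Sab13} and \cite{YZ24}. Mochizuki
\cite{Moc18} treats all holonomic modules, using rapid decay homology. After
\cite{DHMS20}, the closest computation known to us is that of Kapranov,
Soibelman and Soukhanov \cite[\S\S2.3--2.5]{KSS20}, continued in \cite{KaS25}.
Working over $\C$, they represent solutions by Fourier integrals, and express
the Stokes data through transport maps along paths, which are governed by
Picard-Lefschetz identities. Our Lemma~\ref{lem:u} can be viewed as a cochain
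version of such an identity (compare \cite[Proposition~1.1.12]{KSS20}), and
the cutting of $a$ is the usual Mayer-Vietoris device. Together they give a
whole row of each matrix at once, with no integrals, no deformation of paths,
and no reduction to a special class of sheaves.

\section{Fourier transform}\label{sec:Fourier}

Let $\field$ be a field, $\V$ a complex line with coordinate $z$, and $\V^*$
the dual line with coordinate $w$. Let $\Sigma\subset\V$ be finite. We fix
once and for all $F\in\Perv_\Sigma(\field_\V)$. Thus $F$ is a bounded
constructible complex, $F|_{\V\setminus\Sigma}$ is a local system placed in
degree $-1$, and for $c\in\Sigma$ one has
\begin{equation}\label{eq:perv}
H^m(F_c)=0\quad(m>0),\qquad H^m_{\{c\}}(\V;F)=0\quad(m<0).
\end{equation}

\subsection{Cochains}
(Refer to \cite[\S2.5]{KS90}.) Choose an injective resolution $(I^\bullet,d)$
of $F$. For $X\subset\V$ locally closed, set
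\[
C^m(X)=\varGamma_{\mathrm c}(X;I^m|_X),\qquad \Hc^m(X)=\Hc^m(X;F|_X).
\]
So cochains always have compact support, and coefficients are always in $F$.
The sheaves $I^m|_X$ are $c$-soft. Hence $C^\bullet(X)$ computes
$\Hc^\bullet(X)$ and, for $Y\subset X$ closed, extension by zero and
restriction form an exact sequence
\begin{equation}\label{eq:ses}
0\to C^\bullet(X\setminus Y)\to C^\bullet(X)\to C^\bullet(Y)\to0.
\end{equation}
We do not distinguish a cochain from its extension by zero. The connecting
morphism $\partial\colon\Hc^m(Y)\to\Hc^{m+1}(X\setminus Y)$ is given by
\begin{equation}\label{eq:partial}
\partial[a|_Y]=[da]\qquad\text{for $a\in C^m(X)$ with $(da)|_Y=0$.}
\end{equation}

\subsection{Enhanced Fourier-Sato transform}\label{sse:FS}
(Refer to \cite{Tam08,DK16,KS16}.) Denote the projections by
\[
\V\xleftarrow{\ p\ }\V\times\V^*\times\R\xrightarrow{\ q\ }\V^*\times\R
\xrightarrow{\ \pi\ }\V^*,
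\]
and let $t$ be the coordinate on $\R$. On $\V^*\times\R$, consider
\[
\enhK=\mathsf Rq_!\bigl(\field_{\{t+\Re zw\geq0\}}\otimes p^{-1}F\bigr),
\qquad E^{cw}=\field_{\{t+\Re cw\geq0\}}\quad(c\in\Sigma).
\]
By base change, the stalks of $\enhK$ are
\[
\enhK_{(w,t)}\simeq\rsect(Z_{(w,t)};F),\qquad
Z_{(w,t)}=\{z\in\V;\ t+\Re zw\geq0\}.
\]

One passes from complexes of sheaves on $\V^*\times\R$ to enhanced ind-sheaves
on the bordered space $\V^*_\infty$ by the $\field$-linear functor
$G\mapsto G^\enh=\field^\enh_{\V^*_\infty}\ctens\mathsf QG$. Here $\mathsf Q$
is the quotient functor, $\ctens$ is convolution in $t$, and
$\field^\enh_{\V^*_\infty}$ is the ind-limit of $\field_{\{t\geq s\}}$ for
$s\to+\infty$. The \emph{enhanced Fourier-Sato transform} of $F$ is
\[
K=\enhK^\enh.
\]
Only two formal properties of the functor $G\mapsto G^\enh$ will be needed. It
commutes with $\pi^{-1}\field_S\otimes(\cdot)$, for $S\subset\V^*$ locally
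closed and semialgebraic. Over a point $w$, it sends each restriction morphism
$\field_{\{t\geq s\}}\to\field_{\{t\geq s'\}}$, $s\leq s'$, to an isomorphism
between nonzero objects.

\section{Perverse sheaves and their quivers}\label{sec:perverse}

\subsection{Half-lines and bands}

\begin{convention}
Choose nonzero $\alpha\in\V$ and $\beta\in\V^*$ such that $\Re\alpha\beta=0$,
and such that the function $x(z)=\Re z\beta$ is injective on $\Sigma$. Number
the points $c_1,\dots,c_n$ of $\Sigma$ so that the values $r_i=x(c_i)$
increase, and put $r_0=-\infty$, $r_{n+1}=+\infty$. We picture $x$ as the
abscissa, and $\alpha$ as pointing upwards.
\end{convention}

\begin{notation}
For $i=1,\dots,n$, set
\begin{gather*}
\ell_i^\pm=c_i\pm\R_{\geq0}\,\alpha,\qquad \ell_i=\ell_i^+,\qquad
\ell_i^\times=\ell_i\setminus\{c_i\},\qquad
\ell_\Sigma=\ell_1\sqcup\dots\sqcup\ell_n,\\
B_i=\{r_{i-1}<x<r_{i+1}\},\quad B_i^\geq=\{r_i\leq x<r_{i+1}\},\quad
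B_i^>=\{r_i<x<r_{i+1}\}.
\end{gather*}
\end{notation}

The isomorphisms used to define the quiver and the Stokes multipliers all come
from the next lemma.

\begin{lemma}\label{lem:slit}
Let $\Omega\subset\V$ be open and convex. Fix a sign, and set
$\Lambda=\Omega\cap\bigcup_{c_j\in\Omega}\ell_j^\pm$. Let
$D\subset\Omega\setminus\Lambda$ be nonempty, open and convex. Then
\begin{itemize}
\item[(i)] $\Hc^\bullet(D)\isoto\Hc^\bullet(\Omega\setminus\Lambda)$, and both
sides are concentrated in degree $1$;
\item[(ii)] $\Hc^\bullet(\Omega\setminus(D\cup\Lambda))=0$, and
$\Hc^\bullet(\Omega\setminus D)\isoto\Hc^\bullet(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $W=\Omega\setminus\Lambda$ is open and disjoint from $\Sigma$. The
fibers of $x\colon W\to x(\Omega)$ are nonempty intervals. A partition of
unity provides a continuous section, onto which $W$ retracts along the fibers.
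So $W$ is contractible, and $F|_W[-1]$ is a constant sheaf, say with stalk
$M$. Poincar\'e duality identifies $\Hc^m(D)\to\Hc^m(W)$ with
$H_{1-m}(D;M)\to H_{1-m}(W;M)$, whence (i). Now (ii) follows from
\eqref{eq:ses}, applied to $W\setminus D\subset W$ and then to
$\Lambda\subset\Omega\setminus D$.
\end{proof}

Taking $(\Omega,D)=(\V,B_i^>)$, and then $(\Omega,D)=(B_i,B_i\setminus
B_i^\geq)$, we get
\begin{gather}
\Hc^\bullet(B_i^>)\isoto\Hc^\bullet(\V\setminus\ell_\Sigma),\label{eq:band}\\
\Hc^\bullet(B_i^\geq\setminus\ell_i^\pm)=0,\qquad
\Hc^\bullet(B_i^\geq)\isoto\Hc^\bullet(\ell_i^\pm).\label{eq:half}
\end{gather}

\begin{lemma}\label{lem:degree}
One has $\Hc^m(\ell_i^\pm)=0$ for $m\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:half} it is enough to treat $\ell_i$. There are exact sequences
\[
\Hc^m(\ell_i^\times)\to\Hc^m(\ell_i)\to H^m(F_{c_i}),\qquad
\Hc^m(B_i)\to\Hc^m(\ell_i)\to\Hc^{m+1}(B_i\setminus\ell_i).
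\]
For $m>0$, the outer terms of the first one vanish, since $\ell_i^\times$ is
an open interval and by \eqref{eq:perv}. Next, $\Hc^m(B_i)\simeq
H^m_{\{c_i\}}(\V;F)$, because $B_i\setminus P\subset B_i\setminus\{c_i\}$ is a
homotopy equivalence for each compact convex $P\subset B_i$ containing $c_i$.
So for $m<0$ the outer terms of the second sequence vanish, by \eqref{eq:perv}
and Lemma~\ref{lem:slit}\,(i).
\end{proof}

\subsection{The quiver}

Note that $B_i^\geq\setminus\ell_i^-=B_i^>\sqcup\ell_i^\times$. By
\eqref{eq:half}, the connecting morphism
$\partial\colon\Hc^0(\ell_i^\times)\to\Hc^1(B_i^>)$ is therefore bijective.

\begin{definition}\label{def:quiver}
Set
\[
\Psi=\Hc^1(\V\setminus\ell_\Sigma),\quad \Phi_i^\pm=\Hc^0(\ell_i^\pm),\quad
\Phi_i=\Phi_i^+,\quad
\Phi_\Sigma=\Hc^0(\ell_\Sigma)=\textstyle\bigoplus_i\Phi_i.
\]
The \emph{quiver} of $F$ is $(\Psi,\Phi_i,u_i,v_i)_i$, where
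$(v_1,\dots,v_n)\colon\Phi_\Sigma\to\Psi$ is the connecting morphism for
$\ell_\Sigma\subset\V$, and $u_i$ is the composite
\[
u_i\colon\Psi\isofrom\Hc^1(B_i^>)\xleftarrow[\ \partial\ ]{\ \sim\ }
\Hc^0(\ell_i^\times)\longrightarrow\Hc^0(\ell_i)=\Phi_i.
\]
We identify $\Phi_i^-$ with $\Phi_i$ by means of
\[
\tau_i\colon\Phi_i^-\isofrom\Hc^0(B_i^\geq)\isoto\Phi_i.
\]
\end{definition}

\begin{remark}
These are the maps of \cite[\S4.2, \S5.2]{DHMS20}. There, $v_i$ is the
connecting morphism for $\ell_i\subset B_i$, followed by extension by zero.
This agrees with our definition, since a cocycle on $\ell_i$ extends to a
cochain supported in $B_i$. The opposite sign convention in \eqref{eq:partial}
would change the sign of all the $u_i$ and $v_j$, and leave their products
unchanged.
\end{remark}

By \eqref{eq:partial}, the definition of the maps $v_j$ reads
\begin{equation}\label{eq:v}
[da]=\sum_jv_j[a|_{\ell_j}]\quad\text{in $\Psi$,}\qquad
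\text{for $a\in C^0(\V)$ with $(da)|_{\ell_\Sigma}=0$.}
\end{equation}
Here is the companion formula for $u_i$.

\begin{lemma}\label{lem:u}
Let $b\in C^0(B_i^\geq)$ be such that $db$ is supported in $B_i^>$, and let
$[db]$ be the class of $db$ in $\Psi$. Then
\[
\tau_i[b|_{\ell_i^-}]=[b|_{\ell_i}]-u_i[db].
\]
\end{lemma}

\begin{proof}
The complex $C^\bullet(B_i^\geq\setminus\ell_i^-)$ contains the cocycle $db$,
and is acyclic by \eqref{eq:half}. So $db=db_0$ for some $b_0\in
C^0(B_i^\geq)$ which vanishes on $\ell_i^-$. By the definition of $u_i$, one
has $u_i[db]=[b_0|_{\ell_i}]$. By the definition of $\tau_i$, applied to the
cocycle $b-b_0$, one has $\tau_i[b|_{\ell_i^-}]=[b|_{\ell_i}]-[b_0|_{\ell_i}]$.
\end{proof}

\section{Stokes phenomena}\label{sec:Stokes}

\subsection{Decomposition on sectors}

The two sectors
\[
H_{\pm\alpha}=\{w\in\V^*\setminus\{0\};\ \pm\Re\alpha w\geq0\}
\]
cover $\V^*\setminus\{0\}$, and meet along the rays
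$h_{\pm\beta}=\pm\R_{>0}\,\beta$.

\begin{proposition}[{cf.\ \cite[\S5.1]{DHMS20}}]\label{pro:sectors}
There are natural isomorphisms
\[
s_{\pm\alpha}\colon\pi^{-1}\field_{H_{\pm\alpha}}\otimes\enhK\isoto
\pi^{-1}\field_{H_{\pm\alpha}}\otimes
\textstyle\bigoplus_j\bigl(\Phi_j^\pm\otimes E^{c_jw}\bigr).
\]
At a point $(w,t)\in H_{\pm\alpha}\times\R$, the stalk of $s_{\pm\alpha}$ is
the restriction from $Z_{(w,t)}$ to the half-lines $\ell_j^\pm$ with $c_j\in
Z_{(w,t)}$.
\end{proposition}

\begin{proof}
For $w\in H_{\pm\alpha}$ and $z\in\ell_j^\pm$ one has $\Re zw\geq\Re c_jw$.
Hence, over $H_{\pm\alpha}$, the sets $\ell_j^\pm\times\{t+\Re c_jw\geq0\}$ are
disjoint closed subsets of $\{t+\Re zw\geq0\}$. Restrict $p^{-1}F$ to these
subsets and apply $\mathsf Rq_!$. By the K\"unneth formula and
Lemma~\ref{lem:degree}, this gives a morphism $s_{\pm\alpha}$ with the stated
target and stalks. These stalks are isomorphisms by
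Lemma~\ref{lem:slit}\,(ii), applied to
\[
\Omega=\{z;\ t+\Re zw>-\varepsilon\},\qquad D=\Omega\setminus Z_{(w,t)},
\]
with $\varepsilon>0$ so small that $D\cap\Sigma=\varnothing$.
\end{proof}

\subsection{Stokes multipliers}

Set $\tau=\bigoplus_i\tau_i$. Over the ray $h_{\pm\beta}$, the two
decompositions differ by the automorphism
\[
\sigma_{\pm\beta}=\tau\circ s_{-\alpha}\circ s_\alpha^{-1}\qquad\text{of}\qquad
\pi^{-1}\field_{h_{\pm\beta}}\otimes
\textstyle\bigoplus_j\bigl(\Phi_j\otimes E^{c_jw}\bigr)
=\bigoplus_j\Phi_j\otimes\field_{A_j},
\]
where $A_j=\{(\pm\lambda\beta,t);\ \lambda>0,\ t\pm\lambda r_j\geq0\}$. The
sets $A_j$ are closed in $h_{\pm\beta}\times\R$ and connected. So a morphism
$\field_{A_j}\to\field_{A_i}$ is a multiple of the restriction if $A_i\subset
A_j$, that is, if $\pm(j-i)\geq0$, and is zero otherwise. Thus
$\sigma_{\pm\beta}$ is given by a block triangular matrix
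\[
S_{\pm\beta}\in\operatorname{End}(\Phi_\Sigma),
\]
which is also its stalk at any point of $\bigcap_jA_j$.

Applying the functor $G\mapsto G^\enh$, we obtain decompositions of $K$ on the
two sectors. By \S\ref{sse:FS} the restriction morphisms remain nonzero, so
the transition maps of these decompositions have the same, uniquely
determined, matrices $S_{\pm\beta}$. These matrices are by definition the
\emph{Stokes multipliers} of $K$ at $\infty$ (see \cite[\S9.8]{DK16} and
\cite[\S5.2]{DHMS20}).

For $w\neq0$ and $t\gg0$, the stalks $\enhK_{(w,t)}$ form a local system on
$\V^*\setminus\{0\}$, whose fiber over $H_\alpha$ is identified with
$\Phi_\Sigma$ by $s_\alpha$. The \emph{monodromy of $\Phi_\Sigma$ around
$\infty$}, denoted by $\mathbb T_\Sigma$, is its monodromy along a simple loop
which leaves $H_\alpha$ through $h_{-\beta}$ and comes back through $h_\beta$.

\begin{notation}
Set $\mathbb T_i=1-u_iv_i$, $T_i=1-v_iu_i$, and
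\[
U_i=u_iT_{i+1}\cdots T_n,\qquad U_\Sigma={}^t(U_1,\dots,U_n),\qquad
V_\Sigma=(v_1,\dots,v_n).
\]
\end{notation}

\begin{theorem}[{\cite[Theorem~5.2.2]{DHMS20}}]\label{thm:main}
For every $F\in\Perv_\Sigma(\field_\V)$, with quiver
$(\Psi,\Phi_i,u_i,v_i)_i$, the enhanced Fourier-Sato transform of $F$ has the
following Stokes multipliers at $\infty$:
\[
S_\beta=\begin{pmatrix}
1&u_1v_2&\cdots&u_1v_n\\
&1&\cdots&u_2v_n\\
&&\ddots&\vdots\\
&&&1
\end{pmatrix},\qquad
S_{-\beta}=\begin{pmatrix}
\mathbb T_1\\
-u_2v_1&\mathbb T_2\\
\vdots&\vdots&\ddots\\
-u_nv_1&-u_nv_2&\cdots&\mathbb T_n
\end{pmatrix}.
\]
Moreover, $\mathbb T_\Sigma=S_\beta^{-1}S_{-\beta}=1-U_\Sigma V_\Sigma$.
\end{theorem}

\subsection{Proof of the main result}

Fix $t>\max_j|r_j|$ and a sign, and consider the half-plane
\[
Z=Z_{(\pm\beta,t)}=\{t\pm x\geq0\}.
\]
It contains all the half-lines $\ell_j$ and $\ell_j^-$. Let
$\varphi=(\varphi_j)_j\in\Phi_\Sigma$. By Proposition~\ref{pro:sectors}, taken
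at the point $(\pm\beta,t)$, there is a cocycle $a\in C^0(Z)$ such that, for
all $j$,
\begin{equation}\label{eq:S}
\varphi_j=[a|_{\ell_j}],\qquad
(S_{\pm\beta}\,\varphi)_j=\tau_j[a|_{\ell_j^-}].
\end{equation}

\smallskip
(i) \emph{Cutting the cocycle.} Fix $i$, and choose $r$ with
$r_i<r<\min(r_{i+1},t)$. The closed subsets $\{x\leq r_i\}$ and $\{x\geq r\}$
of $Z$ are disjoint. By the surjectivity in \eqref{eq:ses}, there is $a'\in
C^0(Z)$ which equals $a$ on the first and $0$ on the second. Thus (see
Figure~\ref{fig:cut})
\[
a=a'+a'',\qquad \operatorname{supp}a'\subset\{x<r\},\qquad
\operatorname{supp}a''\subset\{x>r_i\}.
\]
The cocycle $\omega=da'=-da''$ has compact support in $\{r_i<x<r\}\subset
B_i^>$. Let $\psi\in\Psi$ be its class.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\fill[black!15] (0,-1.4) rectangle (0.8,1.5);
\foreach \px/\py in {-3/0.3,-1.6/-0.6,0/0,1.7/0.5,3.1/-0.4}
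  {\draw[thick] (\px,\py) -- (\px,1.5); \fill (\px,\py) circle (2pt);}
\draw[thick,dashed] (0,0) -- (0,-1.4);
\node[left] at (0,0) {$c_i$};
\node[left] at (0,1) {$\ell_i$};
\node[left] at (0,-1) {$\ell_i^-$};
\node at (0.42,0) {$\omega$};
\draw[<-] (-4,1.8) -- node[above] {$a'$} (0.8,1.8);
\draw[->] (0,-1.7) -- node[below] {$a''$} (4,-1.7);
\end{tikzpicture}
\caption{The supports of $a'$ and $a''$ overlap only in the gray strip
$r_i<x<r$.}\label{fig:cut}
\end{figure}

Let $b$ be the restriction of $a'$ to $Z\cap\{x\geq r_i\}$. It has compact
support in $\{r_i\leq x<r\}$, so we may view it in $C^0(B_i^\geq)$. One has
$db=\omega$, and $b=a$ on $\ell_i\cup\ell_i^-$. Hence Lemma~\ref{lem:u} and
\eqref{eq:S} give
\begin{equation}\label{eq:row}
(S_{\pm\beta}\,\varphi)_i=\varphi_i-u_i\psi.
\end{equation}

\smallskip
(ii) \emph{Computing $\psi$.} For $S_\beta$, the half-plane $Z$ contains the
open subset $\{x>r_i\}$ of $\V$. So $a''$ extends by zero to a cochain on
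$\V$, with differential $-\omega$. It equals $a$ on $\ell_j$ for $j>i$, and
vanishes on $\ell_j$ for $j\leq i$. By \eqref{eq:v},
\[
-\psi=\sum_{j>i}v_j\varphi_j.
\]
For $S_{-\beta}$, the half-plane $Z$ contains the open subset $\{x<r\}$ of
$\V$. So $a'$ extends by zero to a cochain on $\V$, with differential
$\omega$. It equals $a$ on $\ell_j$ for $j\leq i$, and vanishes on $\ell_j$
for $j>i$. By \eqref{eq:v},
\[
\psi=\sum_{j\leq i}v_j\varphi_j.
\]
Inserting these values in \eqref{eq:row}, we get the $i$-th rows of the two
matrices in the statement.

\smallskip
(iii) \emph{The monodromy.} Along the loop which defines $\mathbb T_\Sigma$,
the coordinates of a flat section change by $S_{-\beta}$ and then by
$S_\beta^{-1}$. So $\mathbb T_\Sigma=S_\beta^{-1}S_{-\beta}$. Set
$P_j=T_{j+1}\cdots T_n$, with $P_n=1$. Then $v_jU_j=(1-T_j)P_j=P_j-P_{j-1}$,
and therefore
\[
(S_\beta U_\Sigma)_i=u_iP_i+u_i\sum_{j>i}(P_j-P_{j-1})=u_i.
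\]
Hence $S_\beta U_\Sigma V_\Sigma=(u_iv_j)_{i,j}=S_\beta-S_{-\beta}$, that is,
$S_\beta^{-1}S_{-\beta}=1-U_\Sigma V_\Sigma$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\begin{remark}
We have not used that the quiver determines $F$, nor that $T_i$ is a local
monodromy of $F$, nor even that $\mathbb T_i$ is invertible. The last fact is
a consequence of the theorem, since $S_{-\beta}$ is invertible and block
triangular.
\end{remark}

\end{document}
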